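\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Calabi--Yau and weak Fano structures on one manifold]
{A Calabi--Yau threefold diffeomorphic to a rational weak Fano threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J32, 14J45, 14D06, 57R55}

\begin{abstract}
We construct a simply connected projective Calabi--Yau threefold which is diffeomorphic to a smooth divisor of bidegree $(2,2)$ in $\PP^1\times\PP^3$, a rational threefold with nef and big anticanonical class.
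\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a \emph{Calabi--Yau threefold} we mean a smooth, simply connected, complex projective threefold with trivial canonical bundle. A smooth projective variety is \emph{weak Fano} if its anticanonical class is nef and big.

The smooth manifold underlying a projective variety does not determine the sign of its canonical class. Catanese and LeBrun found Fano manifolds diffeomorphic to canonically polarized ones \cite{CL}, and diffeomorphic threefolds can have different Kodaira dimensions (see \cite{Ra}). Manifolds with vanishing first Chern class have appeared to be more rigid. Nakamura \cite{Na} and Campana--Peternell \cite{CP} asked whether a Calabi--Yau threefold can be homeomorphic to a cubic threefold or to an intersection of two quadrics; see also \cite[\S 3]{LB}. Oguiso and Peternell excluded homeomorphisms with Fano manifolds in many even-dimensional cases \cite[Theorem 1.4]{OP}.

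P.~Li \cite[Question 1.2]{Li} asks more generally whether the topological type of a K\"ahler manifold with $c_1=0$ can support structures with natural positivity or negativity properties. Extending the theorem of Oguiso and Peternell, he proves that such a manifold is not homeomorphic to a weak Fano manifold, nor to a K\"ahler manifold of quasi-positive Ricci curvature, if its dimension is $4$, or if its dimension is even and $b_2=1$ \cite[Theorem 2.1, Corollary 2.2]{Li}. Here \emph{quasi-positive} means semipositive everywhere and positive somewhere. This leaves open whether such a homeomorphism can exist at all.

In this note we show that it does, already in dimension three:

\begin{theorem}\label{main}
There are smooth projective threefolds $X$ and $Q$ with the following properties:
\begin{enumerate}
\item $X$ is a Calabi--Yau threefold with $h^{1,1}(X)=h^{1,2}(X)=2$;
\item $Q$ is rational and weak Fano;
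\item there is an orientation-preserving diffeomorphism $X\to Q$.
\end{enumerate}
One can take for $Q$ any smooth divisor of bidegree $(2,2)$ in $\PP^1\times\PP^3$.
\end{theorem}

\begin{corollary}\label{cor}
For every $k\ge1$ there is a closed simply connected manifold of real dimension $6k$ with two projective complex structures, of which the first has a Ricci-flat K\"ahler metric, while the second is rational, weak Fano, and has a K\"ahler metric of quasi-positive Ricci curvature. In particular, the hypothesis $b_2=1$ in \cite[Theorem 2.1, Corollary 2.2]{Li} cannot be removed in any complex dimension divisible by $6$.
\end{corollary}

To our knowledge, no K\"ahler manifold with $c_1=0$ was previously known to be homeomorphic to a weak Fano manifold or to a smooth projective rational variety. Dimension three is the least possible: both kinds of varieties are simply connected, and a K3 surface has $b_2^+=3$ whereas a rational surface has $b_2^+=1$. For general $Q$, the free linear system $|-K_Q|$ contracts only eight curves. Still, $Q$ is not Fano, and the question with an \emph{ample} anticanonical class is not settled here.

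The diffeomorphism comes from the following classification theorem \cite[Theorem 5]{Wa}:

\begin{theorem}[C.\,T.\,C. Wall]\label{wall}
A closed, oriented, simply connected, smooth spin $6$-manifold $M$ with torsion-free homology is determined, up to orientation-preserving diffeomorphism, by $b_3(M)$ and the group $H^2(M,\ZZ)$ together with its trilinear cup form and the linear form $p_1(M)$.
\end{theorem}

We shall compute these invariants for $Q$ in Lemma \ref{quadric}. In view of that computation, our main task is to prove:

\begin{theorem}\label{cy}
There is a Calabi--Yau threefold $X$ with $H_2(X,\ZZ)\simeq\ZZ^2$ and Euler number $e(X)=0$, for which $H^2(X,\ZZ)$ has a basis $H,F$ satisfying
$$H^3=H^2F=2,\qquad HF^2=F^3=0,\qquad p_1(X)\cdot H=-16,\qquad p_1(X)\cdot F=0 .$$
\end{theorem}

We obtain $X$ by gluing two threefolds along an abelian surface and smoothing the union. The smoothing method is due to Friedman \cite{Fr} and Kawamata--Namikawa \cite{KN}; see \cite{Le} for computations of the invariants of such smoothings. As our components are irregular, we need the recent form of the method (\cite{CLM}, \cite{FFR}, \cite{FP}). Unions of two elliptic scrolls of planes through an abelian surface were studied as degenerate Calabi--Yau threefolds by Hulek and Ranestad \cite{HR}. Our gluing is also a holomorphic, three-dimensional analogue of the twisted fiber sums of small genus two fibrations, such as Xiao's \cite{Xi}, which Baykur--Korkmaz \cite{BK} and Akhmedov--Monden \cite{AM} used to build exotic four-manifolds.

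Section \ref{toy} illustrates the gluing with two solid tori. In Section \ref{blocks} we construct the abelian surface and the two components, and in Section \ref{smoothing} we smooth their union. Section \ref{topology} contains the proofs of Theorem \ref{cy}, Theorem \ref{main} and Corollary \ref{cor}.

\section{Toy example: gluing two solid tori}\label{toy}

A smooth quadric surface and a principally polarized abelian surface both have signature zero and a polarization of square two. So a threefold fibered in abelian surfaces has a chance to share its cup form and Pontryagin class with a quadric fibration. The difficulty is the first homology of the abelian surface, which must leave no trace in $H_1$ or $H_2$ of the threefold, not even as torsion.

Here is a model in half the dimension. Let $a_1,a_2$ be a basis of the first homology of a real $2$-torus, and put
$$u_1=-8a_1+3a_2,\qquad u_2=3a_1-a_2 .$$
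For $i=1,2$, fill the torus by a solid torus $V_i$ with meridian $a_i$. Since $a_i$ and $u_i$ span a subgroup of index three, we can write
$$V_i=(D^2\times S^1)/(\ZZ/3),$$
where the factor $S^1$ represents $u_i$. The union $V_1\cup V_2$ is simply connected, because $a_1,a_2$ is a basis. Thanks to the identity $3\cdot3-8=1$, the pair $u_1,u_2$ is a basis as well.

Below, the circles $a_i$ and $u_i$ become elliptic curves $C_i$ and $E_i$ on an abelian surface, and the disc bounded by $a_i$ becomes a projective plane containing $C_i$ as a cubic. The first basis property will kill the fundamental group. The second will kill the tori which the gluing region could contribute to $H_2$.

\section{An abelian surface and two threefolds containing it}\label{blocks}

Homology and singular cohomology have integer coefficients throughout. On an abelian surface $A$ we identify $H^2(A)$ with $H_2(A)=\bigwedge^2H_1(A)$ by Poincar\'e duality.

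Fix $\tau$ in the upper half plane and put
$$C_1=\CC/(\ZZ+8\tau\ZZ),\qquad C_2=\CC/(\ZZ+\tau\ZZ),\qquad A=C_1\times C_2 .$$
We regard $C_1$ and $C_2$ as subgroups of $A$. Let $\varphi:C_1\to C_2$ and $\psi:C_2\to C_1$ be induced by $z\mapsto z$ and $z\mapsto8z$. Both are isogenies of degree $8$. Define two more elliptic curves in $A$ by
$$E_1=\{(-\psi(y),3y)\mid y\in C_2\},\qquad E_2=\{(3x,-\varphi(x))\mid x\in C_1\}.$$

\begin{lemma}\label{lattice}
\begin{enumerate}
\item $H_1(A)=H_1(C_1)\oplus H_1(C_2)=H_1(E_1)\oplus H_1(E_2)$.
\item $C_i\cap E_i=C_i[3]=E_i[3]$ for $i=1,2$.
\item There is a class $\Theta\in H^2(A)$ with
$$3\Theta=[C_1]+[E_1]=[C_2]+[E_2].$$
It satisfies $\Theta^2=2$ and $\Theta\cdot C_i=\Theta\cdot E_i=3$.
\item The map $H_2(A)\to\ZZ^3$, $\gamma\mapsto(\Theta\cdot\gamma,\,C_1\cdot\gamma,\,C_2\cdot\gamma)$, is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,b_1\in H_1(C_1)$ correspond to $1,8\tau$, and let $a_2,b_2\in H_1(C_2)$ correspond to $1,\tau$. Then
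$$\varphi_*a_1=a_2,\quad \varphi_*b_1=8b_2,\quad \psi_*a_2=8a_1,\quad \psi_*b_2=b_1 .$$
The parametrizations of $E_1$ and $E_2$ send the oriented bases $a_2,b_2$ and $a_1,b_1$ to
$$u_1=-8a_1+3a_2,\ \ v_1=-b_1+3b_2\qquad\text{and}\qquad u_2=3a_1-a_2,\ \ v_2=3b_1-8b_2 .$$
The determinant of $u_1,u_2$ with respect to $a_1,a_2$ is $-1$, and so is that of $v_1,v_2$ with respect to $b_1,b_2$. Hence these four vectors form a basis of $H_1(A)$. It follows that both parametrizations are embeddings and that (1) holds.

We have $C_1\cap E_1=\{(-\psi(y),0)\mid 3y=0\}=E_1[3]$. This is a subgroup of $C_1$ isomorphic to $(\ZZ/3)^2$, so it equals $C_1[3]$. The case $i=2$ is the same. This proves (2), and it gives $C_i\cdot E_i=9$.

Next, $[C_i]=a_i\wedge b_i$ and
\begin{align*}
[E_1]=u_1\wedge v_1&=8\,a_1\wedge b_1-24\,a_1\wedge b_2-3\,a_2\wedge b_1+9\,a_2\wedge b_2,\\
[E_2]=u_2\wedge v_2&=9\,a_1\wedge b_1-24\,a_1\wedge b_2-3\,a_2\wedge b_1+8\,a_2\wedge b_2 .
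\end{align*}
So the class required in (3) is
$$\Theta=3\,a_1\wedge b_1-8\,a_1\wedge b_2-a_2\wedge b_1+3\,a_2\wedge b_2 .$$
Its intersection numbers follow from $C_i^2=E_i^2=0$ and $C_i\cdot E_i=9$. The coefficient of $a_2\wedge b_1$ in $\Theta$ is $-1$, so $\Theta,[C_1],[C_2]$ is part of a basis of $H^2(A)$. This implies (4).
\end{proof}

We now attach a threefold to each pair $(C_i,E_i)$. For the moment we drop the index $i$, and we put $G=C\cap E\simeq(\ZZ/3)^2$.

We recall some classical facts on the Hesse pencil (see \cite{AD}). Embed $C$ in $\PP^2$ with the origin as a flex. In suitable coordinates, $C$ belongs to the pencil spanned by $x^3+y^3+z^3$ and $xyz$. The translation action of $G=C[3]$ on $C$ extends to $\PP^2$ and preserves each member of the pencil. The base scheme consists of the nine reduced points of $C[3]$. Blowing them up, we obtain a rational elliptic surface $S\subset\PP^2\times\PP^1$ with a fiberwise action of $G$. The curve $C$ is a smooth fiber of $S\to\PP^1$, and the nine exceptional curves are sections.

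Let $G$ act freely on $\PP^2\times E$ and on $S\times E$ by $g\cdot(p,e)=(g\cdot p,\,e-g)$, and put
$$P=(\PP^2\times E)/G,\qquad Z=(S\times E)/G,\qquad B=E/G .$$
Then $P$ is a $\PP^2$-bundle over the elliptic curve $B$. By Tsen's theorem it is the projectivization of a vector bundle. Addition identifies $(C\times E)/G$ with $A$, so $A$ is embedded in both $P$ and $Z$. Under this identification $(C[3]\times E)/G$ is the curve $E\subset A$, and $Z$ is the blow-up of $P$ along $E$. Let $R$ be the exceptional divisor. The two projections of $S\times E$ induce morphisms
$$\pi:Z\longrightarrow\PP^1,\qquad \beta:Z\longrightarrow B .$$
We write $F$ and $T$ for the classes of the fibers of $\pi$ and $\beta$ respectively. The surface $A$ is a smooth fiber of $\pi$, and $\beta|_A$ is the quotient map $A\to A/C=B$.

\begin{proposition}\label{block}
\begin{enumerate}
\item $K_Z+A\sim0$, and the normal bundle of $A$ in $Z$ is trivial.
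\item $\beta$ induces isomorphisms $\pi_1(Z)\simeq\pi_1(B)$ and $H^j(\OO_B)\simeq H^j(\OO_Z)$ for all $j$. The homology of $Z$ is torsion-free, and $e(Z)=0$.
\item $R\simeq\PP^1\times E$, and $R$ meets $A$ transversally along $\{\mathrm{pt}\}\times E=E\subset A$.
\item $H^2(Z)$ has a basis $\xi,T,F$ with
$$\xi|_A=\Theta,\qquad T|_A=[C],\qquad F|_A=0 .$$
\item The class $\xi+F$ is ample. We have $F^2=0$ and
$$\xi^3=1,\qquad \xi^2F=2,\qquad p_1(Z)\cdot\xi=-8,\qquad p_1(Z)\cdot F=0 .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Omega$ be a rational $2$-form on $\PP^2$ with divisor $-C$. It is unique up to a scalar, and its residue on $C$ is invariant under translations. So $\Omega$ is $G$-invariant. Its pull-back to $S$ again has divisor $-C$. The product of this pull-back with a nonzero holomorphic $1$-form on $E$ descends to a $3$-form on $Z$ with divisor $-A$. The normal bundle is trivial because $A$ is a fiber of $\pi$.

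(2) This holds because $Z$ is the blow-up, along a smooth elliptic curve, of a projective bundle over the elliptic curve $B$.

(3) The group $G$ permutes the exceptional curves of $S$ simply transitively. Hence $R\simeq R_0\times E$, where $R_0$ is the exceptional curve over the origin of $C$. This curve meets $C\subset S$ transversally at the origin.

(4) Choose $\xi\in H^2(P)$ of degree one on the lines in the fibers of $P\to B$. Then $\xi,T$ is a basis of $H^2(P)$, and the class of $A$ in $P$ is $3\xi-jT$ for some integer $j$. A second member of the Hesse pencil defines a divisor on $P$ which is homologous to $A$ and cuts $A$ transversally along $E$. Since $T|_A=[C]$, we get
$$3\,\xi|_A=[E]+j[C]=3\Theta+(j-1)[C].$$
The class $[C]$ is primitive, so $3$ divides $j-1$. After replacing $\xi$ by $\xi-\frac{j-1}{3}T$, we have $j=1$ and $\xi|_A=\Theta$. Pull $\xi$ back to $Z$. Then $\xi,T,[R]$ is a basis of $H^2(Z)$ and $F=3\xi-T-[R]$. So $\xi,T,F$ is a basis too.

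(5) Let $q:S\times E\to Z$ be the quotient map, which is \'etale of degree $9$. On $S\times E$, let $\ell$, $\phi$ and $\eta$ be the pull-backs of the classes of a line in $\PP^2$, a point in $\PP^1$ and a point in $E$. Clearly $q^*F=\phi$. As $\xi$ comes from $P$, we have $q^*\xi=\ell+m\eta$ for some $m$. Restricting to $\{0\}\times E$, which $q$ maps isomorphically onto $E\subset A$, we find $m=\Theta\cdot E=3$.

The class $\ell+\phi$ is ample on $S\subset\PP^2\times\PP^1$. Therefore $q^*(\xi+F)$ is ample, and so is $\xi+F$. On $S$ we have $\ell^2=1$, $\ell\phi=3$ and $p_1(S)=K_S^2-2e(S)=-24$. Moreover $q^*p_1(Z)$ is the pull-back of $p_1(S)$. Thus
\begin{align*}
9\,\xi^3&=(\ell+3\eta)^3=9, & 9\,\xi^2F&=(\ell+3\eta)^2\phi=18,\\
9\,p_1(Z)\cdot\xi&=-24\cdot3, & 9\,p_1(Z)\cdot F&=0 .
\end{align*}
Finally $F^2=0$, since $F$ is pulled back from $\PP^1$.
\end{proof}

The following notation is in force from now on.

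\begin{notation}
For $i=1,2$:
\begin{itemize}
\item $Z_i\supset A$ is the threefold attached to $(C_i,E_i)$.
\item $\beta_i:Z_i\to B_i=A/C_i$ is its projection to an elliptic curve.
\item $R_i\simeq\PP^1\times E_i$ is its exceptional divisor.
\item $\xi_i,T_i,F_i$ is the basis of $H^2(Z_i)$ in Proposition \ref{block}.
\item $X_0=Z_1\cup_AZ_2$ is the proper normal crossing scheme obtained by gluing $Z_1$ and $Z_2$ by the identity of $A$.
\end{itemize}
\end{notation}

Since $A=C_1\times C_2$, we have an isomorphism
\begin{equation}\label{product}
(\beta_1,\beta_2)|_A:A\xrightarrow{\ \sim\ }B_1\times B_2 .
\end{equation}

\section{Smoothing $X_0$}\label{smoothing}

The goal of this section is the following:

\begin{theorem}\label{family}
There is a flat projective family $\XX\to\Delta$ over a disc, with smooth total space and central fiber $X_0$, such that for $t\ne0$ the fiber $X_t$ is smooth, has trivial canonical bundle, and satisfies $H^1(\OO_{X_t})=H^2(\OO_{X_t})=0$.
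\end{theorem}

We use the following special case of \cite[Corollary 1.2]{FP}; see also \cite{CLM}, \cite{FFR}. Unlike \cite[Theorem 4.2]{KN}, it makes no assumption on the cohomology of the components.

\begin{theorem}\label{btt}
Let $W=W_1\cup W_2$ be a proper normal crossing scheme over $\CC$, where $W_1,W_2$ are smooth threefolds meeting along a smooth surface $D$. Suppose that $N_{D/W_1}\otimes N_{D/W_2}\simeq\OO_D$ and $\omega_W\simeq\OO_W$. Then $W$ has a compatible system of flat deformations over the rings $\CC[t]/(t^{n+1})$, $n\ge0$, given \'etale locally along $D$ by the equation $xy=t$ in affine $4$-space.
\end{theorem}

\begin{lemma}\label{central}
The scheme $X_0$ is projective, $\omega_{X_0}\simeq\OO_{X_0}$, and $H^1(\OO_{X_0})=H^2(\OO_{X_0})=0$.
\end{lemma}

\begin{proof}
A line bundle on $X_0$ is a pair of line bundles on $Z_1$ and $Z_2$ with an isomorphism between their restrictions to $A$. The restrictions $\omega_{X_0}|_{Z_i}=\OO_{Z_i}(K_{Z_i}+A)$ are trivial, and every invertible function on $A$ is constant. Hence $\omega_{X_0}$ is trivial.

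Choose an ample line bundle $L_i$ on $Z_i$ of class $\xi_i+F_i$. Both $L_1|_A$ and $L_2|_A$ have class $\Theta$. By \eqref{product},
$$\Pic^0(A)=\beta_1^*\Pic^0(B_1)\oplus\beta_2^*\Pic^0(B_2).$$
So, after twisting each $L_i$ by an element of $\beta_i^*\Pic^0(B_i)$, we may assume that $L_1|_A\simeq L_2|_A$. The two bundles then glue to a line bundle on $X_0$, which is ample because it is ample on each component.

For the last assertion, use the exact sequence
$$0\longrightarrow\OO_{X_0}\longrightarrow\OO_{Z_1}\oplus\OO_{Z_2}\longrightarrow\OO_A\longrightarrow0 .$$
The map to $\OO_A$ is surjective on $H^0$. By \eqref{product} and Proposition \ref{block}(2), it is bijective on $H^1$, and $H^2(\OO_{Z_i})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
By Proposition \ref{block}(1) and Lemma \ref{central}, Theorem \ref{btt} applies to $X_0$. Since $H^2(\OO_{X_0})=0$, an ample line bundle lifts to all orders. Grothendieck's existence theorem then algebraizes the formal deformation to a flat closed subscheme of some $\PP^N_{\CC[[t]]}$. This is a formal arc in the Hilbert scheme of $\PP^N$. By Artin's approximation theorem \cite{Ar}, there is a convergent arc which agrees with it modulo $t^2$. Let $\XX\to\Delta$ be the pull-back of the universal family to that arc.

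The Zariski tangent space of $\XX$ at a point of $X_0$ depends only on the family modulo $t^2$. Along $A$, the equation $xy=t$ shows that it has dimension $4=\dim\XX$. At the other points of $X_0$ the morphism $\XX\to\Delta$ is smooth. Hence, after shrinking $\Delta$, the space $\XX$ and all fibers $X_t$ with $t\ne0$ are smooth.

The vanishing of $H^1(\OO_{X_t})$ and $H^2(\OO_{X_t})$ for small $t$ follows by semicontinuity. Since $H^1(\omega_{X_0})=H^1(\OO_{X_0})=0$, a nowhere vanishing section of $\omega_{X_0}$ extends to a section of $\omega_{\XX/\Delta}$ near $X_0$. After shrinking $\Delta$ once more, this section trivializes every $K_{X_t}$.
\end{proof}

\section{Diffeomorphism between $X$ and $Q$}\label{topology}

Let $X=X_t$ for a small $t\ne0$, and let $Q\subset\PP^1\times\PP^3$ be a smooth divisor of bidegree $(2,2)$. We compute the invariants in Theorem \ref{wall} for both threefolds.

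\subsection{The fundamental group and the homology of $X$}\

We begin with the central fiber. By \eqref{product}, the map $H_1(A)\to H_1(Z_1)\oplus H_1(Z_2)$ is an isomorphism. The Mayer--Vietoris sequence therefore identifies $H^2(X_0)$ with the group of pairs in $H^2(Z_1)\oplus H^2(Z_2)$ which agree on $A$. In particular, we have three classes
$$H_0=(\xi_1,\xi_2),\qquad F'=(F_1,0),\qquad F''=(0,F_2)$$
in $H^2(X_0)$.

\begin{lemma}\label{topzero}
The space $X_0$ is simply connected, and evaluation of $H_0,F',F''$ gives an isomorphism $H_2(X_0)\simeq\ZZ^3$.
\end{lemma}

\begin{proof}
The map $\pi_1(A)\to\pi_1(Z_i)$ is surjective with kernel $H_1(C_i)$. By van Kampen's theorem,
$$\pi_1(X_0)=H_1(A)/\bigl(H_1(C_1)+H_1(C_2)\bigr)=0 .$$
By Mayer--Vietoris, $H_2(X_0)$ is the cokernel of $H_2(A)\to H_2(Z_1)\oplus H_2(Z_2)$. Identify $H_2(Z_i)$ with $\ZZ^3$ by evaluating $\xi_i,T_i,F_i$. The map becomes
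$$\gamma\longmapsto(\Theta\cdot\gamma,\ C_1\cdot\gamma,\ 0\,;\ -\Theta\cdot\gamma,\ -C_2\cdot\gamma,\ 0).$$
By Lemma \ref{lattice}(4), its image is $\{(m,n_1,0;-m,n_2,0)\mid m,n_1,n_2\in\ZZ\}$. This is exactly the kernel of the surjection $\ZZ^6\to\ZZ^3$ defined by $H_0,F',F''$.
\end{proof}

To pass to $X$, we use the standard description of a semistable degeneration \cite{Cl}. For $\Delta$ small, there is a deformation retraction $\XX\to X_0$ whose restriction $c:X\to X_0$ has the following form. The preimage $c^{-1}(Z_i)$ is the real oriented blow-up of $Z_i$ along $A$, that is, $Z_i$ with $A$ replaced by its normal circle bundle. The manifold $X$ is the union of these two pieces along their common boundary $Y=c^{-1}(A)$. The map $c$ collapses the fibers of the oriented circle bundle $Y\to A$ and is a homeomorphism elsewhere. We put
$$H=c^*H_0,\qquad F=c^*F' .$$

\begin{proposition}\label{topX}
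The threefold $X$ is simply connected, $H_2(X)\simeq\ZZ^2$, and $H,F$ is a basis of $H^2(X)$. Moreover $e(X)=0$.
\end{proposition}

\begin{proof}
Let $N$ be the mapping cylinder of $Y\to A$. It is an oriented disc bundle over $A$, and $c$ extends to a homotopy equivalence $X\cup_YN\to X_0$. By Proposition \ref{block}(3),
\begin{equation}\label{discs}
c^{-1}(R_i)\simeq D^2\times E_i ,
\end{equation}
and the boundary of this manifold is the restriction of the circle bundle $Y$ to $E_i$.

By van Kampen's theorem, $\pi_1(X_0)$ is the quotient of $\pi_1(X)$ by the normal closure of a fiber of $Y\to A$. By \eqref{discs}, such a fiber bounds a disc in $X$. Hence $\pi_1(X)=\pi_1(X_0)$ is trivial.

The exact sequence of the pair $(X\cup_YN,X)$ and the Thom isomorphism give an exact sequence
$$H_1(A)\xrightarrow{\ \rho\ }H_2(X)\xrightarrow{\ c_*\ }H_2(X_0)\longrightarrow H_0(A)\longrightarrow H_1(X)=0 .$$
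Up to sign, $\rho$ sends a loop in $A$ to its preimage in $Y$. If the loop lies in $E_i$, this torus bounds a solid torus in \eqref{discs}. By Lemma \ref{lattice}(1), loops in $E_1$ and $E_2$ generate $H_1(A)$. Therefore $\rho=0$, and $c_*$ identifies $H_2(X)$ with a direct summand of rank two in $H_2(X_0)\simeq\ZZ^3$.

The line bundle $\OO_{\XX}(Z_2)$ is trivial on $X$. It restricts to $\OO_{Z_1}(A)$ on $Z_1$ and to $\OO_{Z_2}(-A)$ on $Z_2$, so its class on $X_0$ is $F'-F''$. Thus $c_*H_2(X)$ lies in the kernel of $F'-F''$. Being a direct summand of rank two, it equals that kernel. By Lemma \ref{topzero}, evaluation of $H,F$ is then an isomorphism $H_2(X)\simeq\ZZ^2$, so $H,F$ is a basis of $H^2(X)$.

Finally, $e(X)=e(Z_1)+e(Z_2)-2e(A)=0$.
\end{proof}

\subsection{The cup form and the Pontryagin class of $X$}\

\begin{lemma}\label{numbers}
We have $H^3=H^2F=2$, $HF^2=F^3=0$, $p_1(X)\cdot H=-16$ and $p_1(X)\cdot F=0$.
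\end{lemma}

\begin{proof}
Regard $H_0$ and $F'$ as classes on $\XX$. Their restrictions to $X$ are $H$ and $F$, and $[X]=[Z_1]+[Z_2]$ in $H_6(\XX)$. So Proposition \ref{block}(5) gives
$$H^3=\xi_1^3+\xi_2^3=2,\qquad H^2F=\xi_1^2F_1=2,\qquad HF^2=F^3=0 .$$
The normal bundle of $X$ in $\XX$ is trivial, and that of $Z_i$ has first Chern class $-F_i$. Hence
$$p_1(\XX)|_X=p_1(X),\qquad p_1(\XX)|_{Z_i}=p_1(Z_i)+F_i^2=p_1(Z_i).$$
It follows that
$$p_1(X)\cdot H=p_1(Z_1)\cdot\xi_1+p_1(Z_2)\cdot\xi_2=-16,\qquad p_1(X)\cdot F=p_1(Z_1)\cdot F_1=0 .$$
\end{proof}

Theorem \ref{family}, Proposition \ref{topX} and Lemma \ref{numbers} together prove Theorem \ref{cy}.

\subsection{The invariants of $Q$}\

Let $h,f\in H^2(Q)$ be the pull-backs of the hyperplane classes of $\PP^3$ and $\PP^1$.

\begin{lemma}\label{quadric}
\begin{enumerate}
\item $Q$ is rational and weak Fano, with $c_1(Q)=2h$. It has a K\"ahler metric of quasi-positive Ricci curvature.
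\item $Q$ is simply connected, $H_2(Q)\simeq\ZZ^2$, and $h,f$ is a basis of $H^2(Q)$.
\item $e(Q)=0$, and
$$h^3=h^2f=2,\qquad hf^2=f^3=0,\qquad p_1(Q)\cdot h=-16,\qquad p_1(Q)\cdot f=0 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (2) is the Lefschetz hyperplane theorem. The class of $Q$ in $\PP^1\times\PP^3$ is $2h+2f$, and $f^2=0$. This gives the cup form in (3). By adjunction,
$$c(Q)=\frac{(1+h)^4(1+2f)}{1+2h+2f}=1+2h+(2h^2+4hf),$$
with no term in degree three. So $e(Q)=0$, $c_1(Q)=2h$ and $p_1(Q)=c_1^2-2c_2=-8hf$. This completes (3).

Since $h^3=2$, the projection $Q\to\PP^3$ is generically finite. Thus $-K_Q$ is nef and big. The class $2\pi c_1(Q)$ is represented by a positive multiple of the pull-back of the Fubini--Study form, which is quasi-positive. By Yau's theorem \cite{Ya}, this representative is the Ricci form of a K\"ahler metric. Finally, the generic fiber of $Q\to\PP^1$ is a smooth quadric surface over $\CC(\PP^1)$. It has a rational point by Tsen's theorem, so it is rational over that field. Hence $Q$ is rational.
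\end{proof}

\begin{remark}
Write the equation of $Q$ as $s_0^2q_0+s_0s_1q_1+s_1^2q_2=0$, where the $q_j$ are quadratic forms on $\PP^3$. The curves of anticanonical degree zero are the fibers of $Q\to\PP^3$ over the points $q_0=q_1=q_2=0$. For general $Q$ these are the eight curves mentioned in the Introduction.
\end{remark}

\subsection{Conclusion}\

\begin{proof}[Proof of Theorem \ref{main}]
Both $X$ and $Q$ are simply connected. They are spin, because $c_1(X)=0$ and $c_1(Q)=2h$. Both have $H_2\simeq\ZZ^2$, so all their homology is torsion-free, by Poincar\'e duality and the universal coefficient theorem. From $0=e=2+2b_2-b_3$ we get $b_3(X)=b_3(Q)=6$.

By Theorem \ref{cy} and Lemma \ref{quadric}, the isomorphism
$$H^2(Q)\longrightarrow H^2(X),\qquad h\longmapsto H,\quad f\longmapsto F,$$
preserves the cup form and the first Pontryagin class. Theorem \ref{wall} now gives (3). Assertion (2) is contained in Lemma \ref{quadric}(1). As $h^{2,0}(X)=0$ and $h^{3,0}(X)=1$, the values $b_2=2$ and $b_3=6$ give $h^{1,1}(X)=h^{1,2}(X)=2$, which completes (1).
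\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The products $X^k$ and $Q^k$ are diffeomorphic. The first has trivial canonical bundle, so it has a Ricci-flat K\"ahler metric \cite{Ya}. The second is rational and weak Fano, and the product of the metrics in Lemma \ref{quadric}(1) has quasi-positive Ricci curvature. For the last assertion, take $k$ even.
\end{proof}

\end{document}
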